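\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tp}{{}^t}

\begin{document}

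\title{Cubic fourfolds, numerical equivalence and Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field of characteristic different from $2$ and $3$, we show that every isomorphism of Frobenius algebra objects between the numerical motives of two smooth cubic fourfolds lifts to their Chow motives, without extending the field. This replaces the derived-categorical hypothesis in a theorem of Fu and Vial by a necessary and sufficient one. We also obtain analogues of the isogeny theorems of Tate and Faltings. For instance, the Chow motive of a cubic fourfold over a finite field of characteristic at least $5$ is determined, as a Frobenius algebra object, by its $\ell$-adic and crystalline quadratic spaces.
\end{abstract}

\maketitle

\section{Introduction}

The intersection product and Poincar\'e duality make the Chow motive $\h(X)$ of a smooth projective variety into a \emph{Frobenius algebra object} \cite{FV21}. For a complex projective K3 surface, this object only depends on the Hodge isometry class of $\HH^2(X,\Q)$, by work of Huybrechts \cite{Hu19} and Fu--Vial \cite{FV21}. For a smooth cubic fourfold over an arbitrary field, Fu and Vial proved in \cite[Theorem~1]{FV} that it only depends on the Kuznetsov component $\mathcal A_X$, up to Fourier--Mukai equivalence. Explicit instances are studied by Pedrini \cite{Pe}.

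An equivalence of Kuznetsov components is a restrictive hypothesis. Over $\C$ it is governed by the integral Mukai lattice \cite{Hu17,GZ}, and a very general cubic fourfold has no Fourier--Mukai partner but itself \cite[Theorem~1.5]{Hu17}. The weakest hypothesis one could hope for is that the two Frobenius algebra objects be isomorphic modulo numerical equivalence. That this suffices is predicted by the finite-dimensionality conjecture of Kimura and O'Sullivan. Our main result proves it unconditionally.

\begin{mainthm}\label{T:main}
Let $K$ be a field of characteristic different from $2$ and $3$, and let $X$ and $X'$ be smooth cubic fourfolds over $K$. Every isomorphism of Frobenius algebra objects between the numerical motives of $X$ and $X'$ over $K$ lifts to an isomorphism of Frobenius algebra objects $\h(X)\simeq\h(X')$ between their rational Chow motives over $K$.
\end{mainthm}

We prove in fact that every numerical isometry between the middle motives lifts (Theorem~\ref{T:lift}). This gives a strong converse to \cite[Corollary~1]{FV}.

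\begin{maincor}\label{C:main}
In the situation of Theorem~\ref{T:main}, suppose that some cycle in $\CH^4(X\times_KX')$ induces an isometry $\HH^4(X)\to\HH^4(X')$ for one Weil cohomology theory. Then $\h(X)\simeq\h(X')$ as Frobenius algebra objects over $K$.
\end{maincor}

In characteristic zero, the cycle need not be given in advance.

\begin{mainthm}\label{T:Hodge}
Let $X$ and $X'$ be smooth cubic fourfolds over a subfield $K\subseteq\C$. Let $\phi:\HH^4(X_\C,\Q)\to\HH^4(X'_\C,\Q)$ be a Hodge isometry such that $\phi\otimes\Q_\ell$ is $\Gal(\bar K/K)$-equivariant for one prime $\ell$. Then $\phi$ is induced by an isomorphism of Chow motives $\h^4(X)\simeq\h^4(X')$ over $K$ whose inverse is its transpose, and $\h(X)\simeq\h(X')$ as Frobenius algebra objects over $K$.
\end{mainthm}

The complex cubic fourfolds that are rationally Hodge isometric to a given one are dense in the moduli space. Thus these results apply to many pairs that are not Fourier--Mukai partners. Over fields of arithmetic interest, the hypothesis can be checked one prime at a time.

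\begin{mainthm}\label{T:Tate}
Let $K$ be either a finite field of characteristic $p\geq5$ or a finitely generated field of characteristic zero, and let $X$ and $X'$ be smooth cubic fourfolds over $K$. In characteristic zero, assume that $\Gal(\bar K/K)$ acts on $\CH^2(X_{\bar K})$ through an abelian group. The following are equivalent:
\begin{enumerate}[(i)]
\item $\h(X)\simeq\h(X')$ as Frobenius algebra objects over $K$;
\item for every prime $\ell\neq\operatorname{char}K$ there is a Galois-equivariant isometry $\HH^4(X_{\bar K},\Q_\ell)\simeq\HH^4(X'_{\bar K},\Q_\ell)$ and, if $K$ is finite, there is an isometry of $F$-isocrystals $\HH^4_{\rm cris}(X)[1/p]\simeq\HH^4_{\rm cris}(X')[1/p]$.
\end{enumerate}
\end{mainthm}

No compatibility between the isometries in (ii) is required. The assumption on the Galois action holds if $X$ is not special, and it always holds after a finite extension of $K$.

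The proof of Theorem~\ref{T:main} has two parts. In characteristic zero, we start from Markman's theorem \cite{Ma} that rational Hodge isometries between varieties of K3$^{[n]}$-type are algebraic. That theorem concerns homological equivalence, as does the multiplicative result of Maulik--Shen--Yin \cite[Theorem~0.4]{MSY}. To reach rational equivalence, we deform the isometry \emph{over $K$} until both cubics become generic, using an argument on Hodge loci that goes back to Voisin \cite{Vo07}. At the generic point, the Franchetta property \cite{Vo13,FLV} and a ring-theoretic theorem of Bergman and Isaacs \cite{BI} show that the error term is nilpotent. We correct it there and specialize.

In characteristic $p$, we show that an algebraic isometry comes from an isogeny of Kuga--Satake abelian varieties, and we lift that isogeny to characteristic zero. The inputs are the work of Madapusi Pera \cite{MP15,MP16} and Kisin \cite{Ki}. Lifting Kuga--Satake isogenies along the liftings of Nygaard--Ogus \cite{NO} is an idea of Yang \cite{Ya22} and Ito--Ito--Koshikawa \cite{IIK}, who treat K3 surfaces over $\Fb$; see also Bragg--Yang \cite{BY}. Here a Frobenius twist allows us to lift over the Witt ring itself, which preserves the field of definition. Supersingular cubics are handled in Appendix~\ref{A:ss}.

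We do not prove Theorem~\ref{T:main} in characteristics $2$ and $3$, where \cite[Theorem~1]{FV} remains valid. Nor do we lift numerical isomorphisms that fail to respect the quadratic forms.

\medskip
\noindent\textbf{Conventions.} Chow groups and motives have rational coefficients, and cubic fourfolds are smooth. The hyperplane classes of $X$ and $X'$ are $h$ and $h'$. We write $B\subset|\mathcal O_{\PP^5}(3)|$ for the $\Z$-scheme of smooth cubic fourfolds.

\section{Isometries and Frobenius algebra objects}

\subsection{The middle motive}
Let $X$ be a cubic fourfold over a field $K$. Put
\[
\pi^{2i}=\tfrac13\,h^{4-i}\times h^i\quad(i=0,1,3,4),\qquad \pi^4=\Delta_X-\sum_{i\neq2}\pi^{2i},
\]
and $M(X)=\h^4(X)(2)=(X,\pi^4,2)$. The realizations of $M(X)$ are quadratic spaces of dimension $23$. We denote them by $\HH_\ell(X)$, $\HH_\dR(X)$ and $\HH_B(X)$. If $K$ is perfect of characteristic $p$, we write $\HH_p(X)=\HH^4_{\rm cris}(X/W(K))[1/p]$, with the operator $\varphi=p^{-2}F$. In characteristic $p$, the letter $v$ ranges over all primes, including $p$.

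A morphism of Chow motives $\Gamma:M(X)\to M(X')$ is an \emph{isometry} if $\tp\Gamma\Gamma=\id$ and $\Gamma\,\tp\Gamma=\id$. It is a \emph{numerical isometry} if these identities hold modulo numerical equivalence.

\begin{lem}\label{L:root}
Let $\Gamma:M(X)\to M(X')$ be a numerical isometry and put $n=\tp\Gamma\Gamma-\id$.
\begin{enumerate}[(i)]
\item $\Gamma$ is numerically equivalent to a morphism that induces an isometry in every realization.
\item If $n$ and $\Gamma\,\tp\Gamma-\id$ are nilpotent, then $\Gamma\circ\sum_{j\geq0}\binom{-1/2}{j}n^j$ is an isometry.
\item There is an isometry $s$ of $M(X')$ with $(s\Gamma)_*h^2=h'^2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii), $\Gamma$ is invertible and the finite sum is a symmetric inverse square root of $\tp\Gamma\Gamma$ that commutes with it. For (i), all powers of $n$ have trace zero, so $n^{23}$ vanishes in every realization. It suffices to truncate the sum in (ii) at $j=22$.

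For (iii), a class $w\in\CH^2(X')$ with $w^2\neq0$ defines an isometry $s_w=\pi^4-\frac2{w^2}\,w\times w$. Let $u=\Gamma_*h^2$. Since $u^2=3$, we have $(u-h'^2)^2+(u+h'^2)^2=12$. Hence at least one of $s_{u-h'^2}$ and $-s_{u+h'^2}$ is defined, and it sends $u$ to $h'^2$.
\end{proof}

\subsection{The algebra structure}
We use three results from \cite{FV}, valid over any field. The decomposition given by the $\pi^{2i}$ is multiplicative \cite[Theorem~3.1]{FV}. Rational and numerical equivalence agree on $\CH^2(X)$ \cite[Lemma~5.1]{FV}. Finally, an isomorphism $\h(X)\to\h(X')$ that is inverted by its transpose and sends each $h^i$ to $h'^i$ is an isomorphism of Frobenius algebra objects \cite[Proposition~6.3]{FV}.

\begin{prop}\label{P:frob}
If $M(X)$ and $M(X')$ are isometric, then $\h(X)\simeq\h(X')$ as Frobenius algebra objects. Moreover, an isomorphism $u$ of Frobenius algebra objects between the numerical motives lifts to one between the Chow motives as soon as its middle component lifts to an isometry.
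\end{prop}

\begin{proof}
Let $\Gamma$ be an isometry with $\Gamma_*h^2=h'^2$, and let $\epsilon=\pm1$. Then
\[
\Gamma_\epsilon=\Gamma+\tfrac13\sum_{i\neq2}\epsilon^i\,h^{4-i}\times h'^i
\]
is an isomorphism of Frobenius algebra objects. For $\epsilon=1$ this was just recalled. For $\epsilon=-1$, compose with $\sum_i(-1)^i\pi^{2i}$, which is an automorphism of the Frobenius algebra object by multiplicativity. The first assertion now follows from Lemma~\ref{L:root}(iii).

The isomorphism $u$ preserves the grading and sends $h$ to $\epsilon h'$, with $\epsilon\in\Q$ and $\epsilon^4=1$. If the isometry $\Gamma$ lifts its middle component, then $\Gamma_*h^2=h'^2$ holds numerically, hence in $\CH^2(X')$. Thus $\Gamma_\epsilon$ lifts $u$.
\end{proof}

\subsection{Change of field}
Rational Chow groups satisfy Galois descent and are unchanged by purely inseparable extensions. Specialization over a discrete valuation ring respects composition, transposition and cycle classes \cite[\S20.3]{Ful}, so it takes isometries to isometries. We also need the following standard fact.

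\begin{lem}\label{L:descent}
Let $Y$ be smooth and projective over a field $F$ of characteristic zero. A class in $\HH^{2i}_\dR(Y/F)$ that is the class of a cycle over some extension of $F$ is the class of a cycle over $F$.
\end{lem}

\begin{proof}
Spread the cycle out to $Y\times V$, with $V$ a smooth integral $F$-scheme. Its relative de Rham class is a section of $\HH^{2i}_\dR(Y/F)\otimes\mathcal O_V$. This section equals the given constant class generically, hence everywhere. Restrict to a closed point of $V$ and average over the Galois conjugates.
\end{proof}

\section{The square of the generic cubic fourfold}

The theorem of Bergman and Isaacs \cite{BI} contains the following statement: \emph{if a finite group acts by automorphisms on an associative, not necessarily unital, $\Q$-algebra $I$ and fixes no non-zero element, then $I$ is nilpotent.} We combine it with the Franchetta property of the square of the universal cubic \cite{FLV}, whose proof we recall in the degree needed.

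\begin{prop}\label{P:nil}
Let $F$ be a field containing $\Q(B)$, and let $X_F$ be the base change of the generic cubic fourfold. Every numerically trivial endomorphism of $M(X_F)$ is nilpotent.
\end{prop}

\begin{proof}
A given endomorphism is defined over a finitely generated extension of $\Q(B)$. Such a field is finite over $k(B)$, for a purely transcendental extension $k$ of $\Q$. We may therefore assume that $F/k(B)$ is finite and Galois.

Let $X$ be the generic cubic over $k(B)$, and let $\mathcal X$ be the universal cubic over $P=|\mathcal O_{\PP^5_k}(3)|$. The projection $\mathcal X\times_P\mathcal X\to\PP^5\times\PP^5$ is a projective bundle away from the diagonal. By the projective bundle formula and the localization sequence, $\CH^4(X\times X)$ is spanned by $\Delta_X$ and the five classes $h^{4-i}\times h^i$. These six classes are numerically independent, because the primitive projector has trace $22$ and is orthogonal to the last five. So $\CH^4(X\times X)$ has no non-zero numerically trivial element.

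Let $I\subset\End M(X_F)$ be the ideal of numerically trivial endomorphisms. The group $\Gal(F/k(B))$ acts on $I$ by ring automorphisms. By Galois descent and the previous paragraph, it fixes only $0$. Hence $I$ is nilpotent.
\end{proof}

\section{Isometries in characteristic zero}

\subsection{Algebraicity}
Markman \cite[Theorem~1.1]{Ma} proved that every rational Hodge isometry between the second cohomology groups of two projective varieties of K3$^{[n]}$-type is induced by an algebraic cycle. The following consequence is well known.

\begin{prop}\label{P:Markman}
For complex cubic fourfolds, every Hodge isometry $\phi:\HH_B(X)\to\HH_B(X')$ is induced by an algebraic cycle.
\end{prop}

\begin{proof}
The Hodge class $\phi(h^2)$ is algebraic \cite{Zu}. After a reflection as in Lemma~\ref{L:root}(iii), we may assume that it equals $h'^2$. Let $(F(X),g)$ be the Fano variety of lines with its Pl\"ucker class. By \cite{BD}, $F(X)$ is of K3$^{[2]}$-type, $g$ has Beauville--Bogomolov square $6$, and the incidence correspondence $a$ identifies the primitive Hodge structures of $X$ and $F(X)$, changing the sign of the forms. By the Fujiki relation, its inverse is a multiple of $\tp a\circ g^2$. Thus $\phi$ induces a Hodge isometry $\HH^2(F(X),\Q)\to\HH^2(F(X'),\Q)$ sending $g$ to $g'$. This isometry is algebraic, hence so is $\phi$.
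\end{proof}

\subsection{Deforming an isometry over the ground field}

\begin{thm}\label{T:zero}
Let $K$ have characteristic zero, and let $\Gamma:M(X)\to M(X')$ induce an isometry in cohomology. Then $\Gamma$ is homologically equivalent to an isometry defined over $K$.
\end{thm}

\begin{proof}
We may assume that $K$ is a finitely generated subfield of $\C$ and, by Lemma~\ref{L:root}(iii), that $\Gamma_*h^2=h'^2$. Let $\mathcal H$ be the algebraic vector bundle on $B_K\times_K B_K$ with fibre $\Hom(\HH_\dR(X_b),\HH_\dR(X_{b'}))$ over $(b,b')$. Let $\Sigma\subset\mathcal H(\C)$ be the set of triples $(b,b',\phi)$ such that $\phi$ is an isometry, preserves the square of the hyperplane class, and is the class of a cycle. This set is stable under $\Aut(\C/K)$, and it contains the $K$-point $z=(X,X',[\Gamma])$.

By Proposition~\ref{P:Markman}, the last condition on $\phi$ just says that $\phi$ is a morphism of rational Hodge structures. Trivialize the local systems over a product $U\times U'$ of small analytic open sets, and let $\mathcal P,\mathcal P'$ be the period maps of the primitive cohomology. Over $U\times U'$, the set $\Sigma$ is the disjoint union of the sets
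\[
\{(b,b')\mid\phi(\mathcal P(b))=\mathcal P'(b')\}\times\{\phi\},
\]
where $\phi$ runs through the rational isometries preserving the square of the hyperplane class. The maps $\mathcal P$ and $\mathcal P'$ are submersions by the infinitesimal Torelli theorem. Hence each of these sets is a manifold that maps submersively to $U$ and to $U'$.

For $N\geq1$, let $\Sigma_N\subset\Sigma$ be the subset where $N\phi$ is integral. It is a closed submanifold of $\mathcal H(\C)$, and it is open and closed in $\Sigma_{N'}$ when $N$ divides $N'$. The Hodge classes $N\phi$ have the fixed norm $23N^2$. By the theorem of Cattani--Deligne--Kaplan \cite{CDK} (see also \cite{Vo07}), $\Sigma_N$ is an algebraic subset of $\mathcal H_\C$. So $\Sigma$ is a countable \emph{disjoint} union of smooth irreducible closed subvarieties, each of which dominates both factors $B_\C$.

Let $Z$ be the one that contains $z$. For $\sigma\in\Aut(\C/K)$, the irreducible variety $\sigma(Z)$ lies in $\Sigma$, hence in one of these countably many subvarieties. It contains $z$, so $\sigma(Z)=Z$. Therefore $Z$ descends to a smooth geometrically irreducible $K$-variety, with $z\in Z(K)$.

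Let $F=K(Z)$, and let $(Y,Y',\phi_F)$ be the triple over $F$ given by the generic point. A $K$-embedding $F\subset\C$ gives a point of $\Sigma$. By Lemma~\ref{L:descent}, $\phi_F$ is the class of a morphism $\Gamma_F:M(Y)\to M(Y')$ over $F$. Both $Y$ and $Y'$ are base changes of the generic cubic. By Proposition~\ref{P:nil}, the homologically trivial endomorphisms $\tp\Gamma_F\Gamma_F-\id$ and $\Gamma_F\,\tp\Gamma_F-\id$ are nilpotent. Lemma~\ref{L:root}(ii) then gives an isometry over $F$ with class $\phi_F$.

Finally, specialize this isometry successively along a regular system of parameters of $\mathcal O_{Z,z}$. At each step its class is the tautological section of $\mathcal H$. The last residue field is $K$, and we obtain an isometry $M(X)\to M(X')$ over $K$ with class $[\Gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hodge}]
By Proposition~\ref{P:Markman}, $\phi$ is the class of a cycle over $\C$, hence of a cycle over a finite Galois extension of $K$. The average of its conjugates is defined over $K$ and still has class $\phi$, as one checks $\ell$-adically. Apply Theorem~\ref{T:zero} and Proposition~\ref{P:frob}.
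\end{proof}

\section{Kuga--Satake varieties and isometries in positive characteristic}\label{S:p}

In this section, $p\geq5$ is a prime.

\subsection{The Kuga--Satake construction}\label{SS:KS}
Let $\Lambda$ be the middle cohomology lattice of a complex cubic fourfold. It is unimodular of signature $(21,2)$. Put $G=\mathrm{GSpin}(\Lambda\otimes\Z_{(p)})$, so that there is a central extension
\[
1\to\Gm\to G\to\SO(\Lambda)\to1 .
\]
Let $\mathcal S$ be the integral canonical model over $\Z_{(p)}$ of the associated Shimura variety, with hyperspecial level at $p$ and small level away from $p$. There are a finite \'etale cover $\widetilde B\to B_{\Z_{(p)}}$ and a period map $\widetilde B\to\mathcal S$. For a point $x$ of $\widetilde B$, we write $X_x$ for the cubic and $A_x$ for the Kuga--Satake abelian variety.

We use the following facts from \cite[\S5.13, Theorem~5.14 and its proof]{MP15} and \cite[\S\S4--5]{MP16}. They are stated there for the primitive lattice. We adjoin $h^2$ through the natural embedding of Shimura data, in order to have odd rank.

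\begin{enumerate}
\item[(KS1)] Each realization of $\HH^1(A_x)$ carries tensors with stabilizer $G$. The corresponding realization of $M(X_x)$ is the subspace of $\End\HH^1(A_x)$ attached to the representation $\Lambda$ of $G$, with quadratic form $u\mapsto u\circ u$. These identifications are defined in families and respect the comparison isomorphisms. The Hodge filtration of $\HH^1_\dR(A_x)$ is the kernel of any generator of the \emph{Hodge line} $\mathrm{Fil}^1\HH_\dR(X_x)$.
\item[(KS2)] Over an algebraically closed field $k$ of characteristic $p$, the space $\CH^2(X_x)$ is the space of elements of $\End(A_x)\otimes\Q$ whose realizations lie in the $\HH_v(X_x)$. It is positive definite and spans the Tate classes.
\item[(KS3)] Let $X$ be a cubic fourfold over a perfect field $K$ of characteristic $p$. Every isotropic rank-one direct summand of $\HH^4_{\rm cris}(X/W(K))$ that is orthogonal to $h^2$ and lifts the Hodge line of $X$ is the Hodge line of a lifting of $X$ to $W(K)$.
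\item[(KS4)] In (KS2), any one element orthogonal to $h^2$ lifts, together with $x$, to a finite extension of $W(k)$. This is the flatness of special divisors; see also \cite[Proposition~4.5.8]{AGHMP}.
\end{enumerate}

A \emph{$G$-isogeny} between $x,x'\in\widetilde B(k)$ is a quasi-isogeny between $A_x$ and $A_{x'}$ that respects the tensors in all $\ell$-adic and crystalline realizations. By conjugation, it induces isometries $\HH_v(X_x)\to\HH_v(X_{x'})$. A cubic $X$ is \emph{supersingular} if all slopes of $\HH_p(X)$ are zero.

\subsection{Lifting $G$-isogenies}

\begin{prop}\label{P:liftp}
Let $K$ be a countable perfect field of characteristic $p$, with algebraic closure $k$. Let $X$ and $X'$ be non-supersingular cubic fourfolds over $K$, and let $x,x'\in\widetilde B(k)$ lie above them. Let $f$ be a $G$-isogeny between $x$ and $x'$, inducing isometries $\psi_v$. Assume that $\psi_\ell$ is $\Gal(k/K)$-equivariant for one $\ell\neq p$ and that $\psi_p$ is defined over $W(K)[1/p]$. Then there is an isometry $M(X)\to M(X')$ over $K$ with realizations $\psi_v$ for all $v$.
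\end{prop}

\begin{proof}
Write $W=W(K)$ and $D=\HH^4_{\rm cris}(X/W)$. The Hodge slopes of $\varphi$ are $-1,0,1$, with multiplicities $1,21,1$. Since $X$ is not supersingular, the Newton--Hodge decomposition \cite[Theorem~1.6.1]{Ka} gives
\[
D=D_-\oplus D_0\oplus D_+,
\]
with Newton slopes $-1/m$, $0$, $1/m$, where $m$ is the rank of $D_\pm$. The summand $D_+$ is isotropic and orthogonal to $h^2\in D_0$. It is stable under $\varphi$, and $D_+/\varphi D_+$ has length one. By Mazur's theorem, the Hodge line is the image of $D\cap\varphi^{-1}(pD)$ in $D/pD$, that is, the kernel of $\varphi$ on $D_+/pD_+$. We use the same notation, with primes, for $X'$.

\emph{Step 1: we may assume that $\psi_p(D_+)=D'_+$.} The operator $\varphi$ is topologically nilpotent on $D'_+$, with cokernel of length one. So every element of $\varphi^dD'_+\setminus\varphi^{d+1}D'_+$ generates $\varphi^dD'_+$ under $W$ and $\varphi$. It follows that the only $\varphi$-stable lattices in $D'_+[1/p]$ are the $\varphi^dD'_+$. In particular, $\psi_p(D_+)=\varphi^dD'_+$ for some $d\in\Z$.

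The relative Frobenius $\mathrm{Fr}:X'\to X'^{(p)}$ is a finite flat universal homeomorphism of degree $p^4$, and it pulls the hyperplane class back to $ph'$. Hence $p^{-2}\mathrm{Fr}^*$ is an isometry $M(X'^{(p)})\to M(X')$ over $K$. Its crystalline realization is the linearization of $\varphi$, which maps the positive-slope lattice of $X'^{(p)}$ onto $\varphi D'_+$. By (KS1), its realizations are induced by the relative Frobenius of $A_{x'}$, which is a $G$-isogeny. As $K$ is perfect, we may replace $X'$ by $X'^{(p^d)}$, whatever the sign of $d$. This reduces us to $d=0$.

\emph{Step 2: lifting to $W$.} Choose a rank-one direct summand $R\subset D_+$ that lifts the Hodge line of $X$. Since $\psi_p:D_+\to D'_+$ is an isomorphism commuting with $\varphi$, the summand $\psi_p(R)$ lifts the Hodge line of $X'$. By (KS3), these two summands are the Hodge lines of liftings $\mathcal X$ and $\mathcal X'$ over $W$. The points $x$ and $x'$ lift accordingly to $\widetilde B(W(k))$. By the last assertion of (KS1), the crystalline realization of $f$ respects the Hodge filtrations of the lifted abelian schemes. Therefore $f$ lifts to a quasi-isogeny $\tilde f$ over $W(k)$ \cite[Theorem~3.15]{BO}.

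\emph{Step 3: specialization.} Put $L=W[1/p]$. Since $k$ is countable, we can embed $W(k)[1/p]$, and with it $L$, in $\C$. Conjugation by $\tilde f$ carries $\HH_B(\mathcal X_\C)$ onto $\HH_B(\mathcal X'_\C)$, because it does so after tensoring with $\Q_\ell$. This defines a Hodge isometry $\tilde\psi$. Smooth proper base change identifies $\tilde\psi\otimes\Q_\ell$ with $\psi_\ell$, and $\Gal(\bar L/L)$ acts on both sides through $\Gal(k/K)$. Thus Theorem~\ref{T:Hodge} applies over $L$ and gives an isometry $M(\mathcal X_L)\to M(\mathcal X'_L)$ with class $\tilde\psi$. Its specialization is an isometry over the residue field $K$. Its realizations are the $\psi_v$, by the compatibility of cycle classes with specialization and with the crystalline--de Rham comparison.
\end{proof}

\subsection{Isogeny classes over $\Fb$}\label{SS:Kisin}
Let $x\in\widetilde B(\F_q)$. After trivializing $\HH^1(A_x)$ with its tensors, Frobenius gives an element $(\gamma_\ell)\in G(\mathbb A_f^p)$ and a semilinear operator $\delta\sigma$, with $\delta\in G(W(\F_q)[1/p])$. Let $I_x$ be the $\Q$-group of $G$-isogenies from $x$ to itself over $\Fb$. Kisin \cite[\S2.3, Propositions~1.4.15 and~4.4.13]{Ki} proves the following, for $\F_q$ sufficiently large.

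\begin{enumerate}
\item[(K1)] There is a semisimple $\gamma_0\in G(\Q)$ that is stably conjugate to every $\gamma_\ell$ and to the norm of $\delta$. The group $I_x$ is an inner form of the centralizer $I_0$ of $\gamma_0$. Over $\Q_\ell$ it is the centralizer of $\gamma_\ell$, and over $\Q_p$ it is the $\sigma$-centralizer of $\delta$.
\item[(K2)] Call two such triples $(\gamma_0,(\gamma_\ell),\delta)$ equivalent if, after enlarging $\F_q$, their entries are respectively stably conjugate, conjugate in $G(\mathbb A_f^p)$, and $\sigma$-conjugate. The $G$-isogeny classes in $\mathcal S(\Fb)$ whose triple is equivalent to that of $x$ are parametrized by a subset of
\[
\ker^1(\Q,I_x)=\ker\Big(\HH^1(\Q,I_x)\to\prod_{v\leq\infty}\HH^1(\Q_v,I_x)\Big).
\]
\end{enumerate}

We take $\F_q$ large enough that no eigenvalue of $\gamma_0$ on $\Lambda_\Q$ is a root of unity other than $1$. The centralizer of $\gamma_0$ in $\SO(\Lambda_\Q)$ is then connected and equals $I_0/\Gm$. It is the product of a special orthogonal group and of restrictions of scalars of unitary groups.

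\begin{lem}\label{L:Kottwitz}
Let $x,x'\in\widetilde B(\F_q)$. Assume that for every prime $v$ there is an isometry $\HH_v(X_x)\to\HH_v(X_{x'})$ commuting with Frobenius. Then $x$ and $x'$ are $G$-isogenous over $\Fb$.
\end{lem}

\begin{proof}
The rank of $\Lambda$ is odd. After changing signs, we may therefore view the given isometries as points of $\SO(\Lambda)$. By Hilbert's Theorem~90, they lift to points $g_v$ of $G$. Then
\[
g_\ell\gamma_\ell g_\ell^{-1}=c_\ell\gamma'_\ell,\qquad g_p\,\delta\,\sigma(g_p)^{-1}=c_p\delta'
\]
for scalars $c_v$. The $q$-Frobenius elements at $x$ and $x'$ have the same spinor norm, so each $c_\ell$ and the norm of $c_p$ are $\pm1$. Over $\F_{q^2}$ all these signs become $1$. By Hilbert's Theorem~90 again, we can then rescale $g_p$ so that $c_p=1$.

In particular, $\gamma_0$ and $\gamma'_0$ are stably conjugate. For almost all $\ell$, both $\gamma_\ell$ and $\gamma'_\ell$ are integral, and both are integrally conjugate to $\gamma_0$ by \cite[Proposition~7.1]{Ko86}. The two triples are thus equivalent.

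By (K2), it remains to see that $\ker^1(\Q,I_x)$ is trivial. This set is unchanged by inner twisting \cite[\S4]{Ko84}, so we may replace $I_x$ by $I_0$. The Hasse principle holds for $I_0/\Gm$, by the theorems of Hasse--Minkowski and Landherr. The map $\HH^1(\Q,I_0)\to\HH^1(\Q,I_0/\Gm)$ has trivial kernel since $\HH^1(\Q,\Gm)=1$. The lemma follows.
\end{proof}

\subsection{Algebraic isometries over $\Fb$}\label{SS:alg}
Fix $x\in\widetilde B(\Fb)$, and put $X=X_x$ and $J=I_x/\Gm$. Let $C_v$ be the $\Q_v$-algebra of endomorphisms of $\HH_v(X)$ that commute with Frobenius over some finite field of definition. For $v=p$, this means endomorphisms of the $F$-isocrystal over such a field. By (K1), $J(\Q_v)$ is the group of isometries of determinant $1$ in $C_v$. The group $J$ is connected and reductive, so $J(\Q)$ is Zariski dense in it. The map $I_x(\Q)\to J(\Q)$ is surjective.

\begin{prop}\label{P:special}
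Let $x,x'\in\widetilde B(\Fb)$, and assume that $X=X_x$ is not supersingular. Let $\Gamma:M(X)\to M(X_{x'})$ induce an isometry in every realization. Then $\Gamma$ or $-\Gamma$ has the same realizations as a $G$-isogeny between $x$ and $x'$.
\end{prop}

\begin{proof}
The cubic $X_{x'}$ is not supersingular either. As $\Gamma$ is defined over a finite field, Lemma~\ref{L:Kottwitz} provides a $G$-isogeny between $x$ and $x'$. By Proposition~\ref{P:liftp}, applied with $K=\Fb$, it is realized by an isometry $\psi$. Likewise, every element of $J(\Q)$ is realized by an endomorphism of $M(X)$.

Traces of endomorphisms of $M(X)$ are rational and independent of $v$, and hence so are determinants. Put $g=\psi^{-1}\Gamma$. After changing the sign of $\Gamma$, we have $\det g=1$, so that $g_v\in J(\Q_v)$ for all $v$. We must show that $(g_v)$ comes from $J(\Q)$.

Let $S_v\subset C_v$ be the $\Q_v$-span of $J(\Q)$. By density, it contains $J(\Q_v)$. It is a semisimple algebra because $J$ is reductive, so the trace form on it is non-degenerate. Fix $\ell\neq p$ and choose $e_1,\dots,e_r\in J(\Q)$ forming a basis of $S_\ell$. Put $S=\bigoplus\Q e_i\subset\prod_vS_v$.

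We claim that if $u\in\End M(X)$ satisfies $u_v\in S_v$ for all $v$, then $(u_v)\in S$. The matrix $(\tr(e_ie_j))$ is rational and invertible. So there is $e\in S$ with $\tr((u-e)e_i)=0$ for all $i$, and this forces $u_\ell=e_\ell$. For every $j\in J(\Q)$, the trace of $(u-e)j$ then vanishes in the $\ell$-adic realization, hence in all realizations. Therefore $u_v=e_v$ for all $v$, as claimed.

Thus $S$ contains $J(\Q)$ and $(g_v)$. The closed immersion of $J_{\Q_\ell}$ into the affine space $S\otimes\Q_\ell$ sends the dense set $J(\Q)$ to rational points, so it is defined over $\Q$. Hence $S\cap J(\Q_\ell)=J(\Q)$. Since an element of $S$ is determined by its $\ell$-adic component, $(g_v)$ lies in $J(\Q)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

By Proposition~\ref{P:frob}, both Theorem~\ref{T:main} and Corollary~\ref{C:main} follow from the next statement.

\begin{thm}\label{T:lift}
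Let $X$ and $X'$ be cubic fourfolds over a field $K$ of characteristic different from $2$ and $3$. Every numerical isometry $\Gamma:M(X)\to M(X')$ is numerically equivalent to an isometry defined over $K$.
\end{thm}

\begin{proof}
We may assume that $K$ is finitely generated and, by Lemma~\ref{L:root}(i), that $\Gamma$ induces an isometry in every realization. In characteristic zero, Theorem~\ref{T:zero} applies. Suppose that $K$ has characteristic $p\geq5$. The isocrystals of $X$ and $X'$ are isomorphic. If they are supersingular, then $M(X)$ and $M(X')$ become sums of unit motives over $\bar K$ by Proposition~\ref{P:ss}. Their numerically trivial endomorphisms then vanish, and $\Gamma$ is already an isometry.

Assume that $X$ and $X'$ are not supersingular. Spread $X$, $X'$ and $\Gamma$ out over a smooth connected affine $\F_p$-scheme $T$ with function field $K$, small enough that no fibre is supersingular. On a connected finite \'etale cover $T'\to T$, both maps to $B$ lift to $\widetilde B$. This gives abelian schemes $A$ and $A'$ over $T'$. Choose $s\in T'(\Fb)$. The realizations of $\Gamma_s$ are isometries. By Proposition~\ref{P:special}, after possibly changing the sign of $\Gamma$, they are induced by a $G$-isogeny $f_s$ between $A_s$ and $A'_s$.

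We extend $f_s$ to $T'$. Fix $\ell\neq p$ and use $f_s$ to identify the $\ell$-adic $\HH^1$ of $A_s$ and $A'_s$. The monodromy representations $\rho$ and $\rho'$ of $\pi_1(T',s)$ then take values in the same group $G(\Q_\ell)$. Their images in $\SO(\Lambda)(\Q_\ell)$ agree, because $\Gamma$ is defined over $T$. Hence $\rho'=c\rho$ for a character $c$. Both $\det\rho$ and $\det\rho'$ are the same power of the cyclotomic character, so $c$ has finite order. After enlarging the cover $T'$, we have $c=1$.

By the theorems of Tate and Zarhin \cite{Za75}, the $\ell$-adic realization of $f_s$ now lies in $\Hom(A,A')\otimes\Q_\ell$. Here we use that homomorphisms between the generic fibres extend over the normal scheme $T'$. Since $\Hom(A,A')\otimes\Q$ is a $\Q$-subspace of $\Hom(A_s,A'_s)\otimes\Q$, it follows that $f_s$ is the fibre of a quasi-isogeny $f$ over $T'$.

A morphism of lisse sheaves, or of $F$-isocrystals, on the smooth connected scheme $T'$ is determined by its fibre at $s$. Therefore $f$ respects the tensors everywhere, and it induces the same maps as $\Gamma$ in all realizations. At the geometric generic point, we obtain a $G$-isogeny whose realizations are those of $\Gamma$. They are Galois-equivariant and, in the crystalline case, defined over the Witt ring of the perfection $K^{\rm perf}$ with $p$ inverted. Proposition~\ref{P:liftp} gives an isometry over $K^{\rm perf}$ that is homologically equivalent to $\Gamma$. It descends to $K$, as the extension $K^{\rm perf}/K$ is purely inseparable.
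\end{proof}

\section{Cubic fourfolds with isometric realizations}

We now prove Theorem~\ref{T:Tate}. The implication (i)$\Rightarrow$(ii) follows by taking realizations. For the converse we use the following form of the theorems of Hasse--Minkowski and Landherr \cite[Chapters~6 and~10]{Sc}.

\begin{lem}\label{L:Hasse}
Let $(E,*)$ be a finite product of finite-dimensional simple $\Q$-algebras with involution. Assume that each factor either has an involution of the second kind, or is a matrix algebra over a number field with an orthogonal involution. If $a=a^*\in E^\times$ has the form $b^*b$ in $E\otimes\Q_v$ for every place $v\leq\infty$, then it has that form in $E$.
\end{lem}

Assume (ii). We shall construct a $\Q$-vector space $V$ of maps from the cohomology of $X$ to that of $X'$, and the analogous algebra $E$ of endomorphisms for $X$, with the following properties.
\begin{enumerate}[(a)]
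\item For every prime $v$, the space $V\otimes\Q_v$ consists of all morphisms $\HH_v(X)\to\HH_v(X')$ of Galois modules, or of $F$-isocrystals, and likewise for $E$.
\item The algebra $E$, with transposition, satisfies the assumption of Lemma~\ref{L:Hasse}.
\item For every invertible $f\in V$, the element $a=\tp ff$ is the square of an element of $\R[a]$.
\item Every isometry in $V$ is the class of a cycle over $K$.
\end{enumerate}
This suffices. By (a) and (ii), the space $V$ contains an invertible element $f$. Writing the given isometry at $v$ as $fb_v^{-1}$, we get $\tp ff=\tp b_vb_v$. By (b), (c) and Lemma~\ref{L:Hasse}, we have $\tp ff=\tp bb$ with $b\in E^\times$. Then $fb^{-1}\in V$ is an isometry, and (d) and Corollary~\ref{C:main} give (i).

\subsection{Characteristic zero}
Embed $K$ in $\C$. The Andr\'e motives of $X$ and $X'$ are abelian and satisfy the Mumford--Tate conjecture \cite{An}. The same holds for their direct sum \cite[Theorem~10.3]{Co}. Thus the Galois group acts on the space of Hodge morphisms $\HH_B(X)\to\HH_B(X')$ through a finite group, and the invariant subspace $V$ satisfies (a). Define $E$ in the same way.

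The Hodge endomorphisms of the transcendental part of $\HH_B(X)$ form a field \cite{Za83}. So $E$ is the product of a subfield of that field and of $\End_{\Gal}\CH^2(X_{\bar K})$. As the Galois action on $\CH^2(X_{\bar K})$ is abelian, the latter algebra is a product of matrix algebras over cyclotomic fields. Transposition acts on their centres by complex conjugation, and it is orthogonal on the factors with centre $\Q$. This proves (b).

Twisting the intersection forms by the Weil operators makes them positive definite, and $\tp f$ remains the adjoint of $f$. Hence $\tp ff$ is self-adjoint and positive, which gives (c). Property (d) is part of Theorem~\ref{T:Hodge}.

\subsection{Finite fields}
Choose points of $\widetilde B(\Fb)$ above $X$ and $X'$, and use the notation of \S\ref{SS:alg}. Every $G$-isogeny over $\Fb$ is realized by an isometry of Chow motives. This is Proposition~\ref{P:liftp} in the non-supersingular case. In the supersingular case it follows from (KS2) and Proposition~\ref{P:ss}. By Lemma~\ref{L:Kottwitz}, there is thus an isometry $\psi:M(X_{\Fb})\to M(X'_{\Fb})$.

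Let $\mathcal E\subset\prod_vC_v$ be the algebra of realizations of endomorphisms of $M(X_{\Fb})$, and put $N=\CH^2(X_{\Fb})$. We argue as Ito--Ito--Koshikawa \cite{IIK} do for K3 surfaces. By (KS2) and the semisimplicity of Frobenius, $C_v=C_v^{\rm tr}\times\End(N\otimes\Q_v)$. The algebra $\End(N)$ is a factor of $\mathcal E$, spanned by products of cycles. The group $J$ maps onto the unitary group of $C_v^{\rm tr}$. Over an algebraic closure, this unitary group is a product of groups $\mathrm{GL}_m$ acting on the sum of the standard representation and its dual, so it spans $C_v^{\rm tr}$. Hence $\mathcal E$ spans $C_v$. The trace form is rational on $\mathcal E$ and non-degenerate on every $C_v$, so $\mathcal E\otimes\Q_v=C_v$.

Transposition is a positive involution of $\mathcal E$. On $\End(N)$ this follows from (KS2). The other factor is spanned by the image of $J$, on which transposition is inversion. This image is an algebraic $\Q$-subgroup by the proof of Proposition~\ref{P:special}, and $J(\R)$ is compact because $I_x$ preserves a polarization up to scalars.

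Let $\pi\in\mathcal E$ be the normalized Frobenius over $K$, and let $E\subset\mathcal E$ be its centralizer. Let $V\subset\psi\mathcal E$ be the subspace of maps that intertwine the Frobenius endomorphisms over $K$. Then (a) holds, and (d) follows by averaging over the Galois group. The algebra $E$ is semisimple with centre $\Q[\pi]$, and $\tp\pi=\pi^{-1}$. So the involution is of the second kind on each factor, except those where $\pi=\pm1$. These are the endomorphism algebras of two quadratic subspaces of $N$, which proves (b). Finally, for $f=\psi e$ we have $\tp ff=\tp ee$, and (c) follows from the positivity of the involution. This completes the proof of Theorem~\ref{T:Tate}.\qed

\appendix
\section{Supersingular cubic fourfolds}\label{A:ss}

Results of the following kind are due to Fu--Li \cite{FL} and Yang \cite{Ya23}. We include a proof of the precise statement used above, based on Theorem~\ref{T:Hodge}.

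\begin{prop}\label{P:ss}
Let $X$ be a supersingular cubic fourfold over an algebraically closed field $k$ of characteristic $p\geq5$. Then $M(X)\simeq\mathbf 1^{\oplus23}$.
\end{prop}

\begin{proof}
We may assume that $k$ is the algebraic closure of a finitely generated field. The Kuga--Satake variety of $X$ is supersingular, hence isogenous to a power of a supersingular elliptic curve. So every class in $\HH_\ell(X)$ is a Tate class. By (KS2), the orthogonal complement of $h^2$ in $\CH^2(X)$ is a positive definite rational quadratic space of dimension $22$. It therefore contains a class of square $24$. By (KS4), $X$ has a lifting $\mathcal X$ over a finite extension of $W(k)$, with fraction field $L$, to which this class lifts. Fix an isomorphism $\bar L\simeq\C$. We obtain a primitive Hodge class $\alpha\in\HH_B(\mathcal X_\C)$ with $\alpha^2=24$.

Let $Y_0$ be a complex cubic fourfold containing a plane $P$, such that the associated quadric fibration has smooth discriminant sextic. The class $a=3P-h^2$ is primitive of square $24$. By Witt's theorem, some isometry of rational quadratic spaces $\HH_B(\mathcal X_\C)\to\HH_B(Y_0)$ sends $(h^2,\alpha)$ to $(h^2,a)$. It sends the period of $\mathcal X_\C$ into the period domain of $U=\langle h^2,a\rangle^\perp$. The periods of the small deformations of $(Y_0,P)$ fill an open subset of that domain \cite{Ha}. The group $\SO(U)(\R)$ acts transitively on the domain, and $\SO(U)(\Q)$ is dense in it. Hence $\HH_B(\mathcal X_\C)$ is Hodge isometric to $\HH_B(Y)$ for some such deformation $Y$. By Theorem~\ref{T:Hodge}, $M(\mathcal X_\C)\simeq M(Y)$.

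The category $\mathcal A_Y$ is Fourier--Mukai equivalent to a twisted derived category of a K3 surface $S$ of degree $2$ \cite[Theorem~4.3]{Ku}. By \cite[Theorem~3]{FV}, the transcendental motives of $Y$ and $S$ agree up to a Tate twist. Counting the algebraic summands, we get
\[
M(\mathcal X_\C)\simeq\h^2(S)(1)\oplus\mathbf 1 .
\]
After a finite extension of $L$, the surface $S$ and this isomorphism are defined over $L$. In particular, $\HH^2(S_{\bar L},\Q_\ell)$ is unramified.

For odd $p$, a K3 surface over $L$ with unramified $\ell$-adic cohomology and a line bundle of degree prime to $p$ has potentially good reduction. This is \cite[Theorem~8.10]{BY}, whose hypothesis on Hecke orbits is proved in \cite{DvH}. The model is a smooth proper algebraic space, which suffices for specializing correspondences with rational coefficients. Let $S_0$ be its special fibre, a K3 surface. Then $M(X)\simeq\h^2(S_0)(1)\oplus\mathbf 1$.

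Since $\HH_\ell(X)$ is spanned by algebraic classes, $S_0$ has Picard number $22$. By Fakhruddin's theorem \cite{Fa}, $\CH_0(S_0)=\Q$ over every algebraically closed extension of $k$. The transcendental motive of $S_0$ therefore vanishes \cite[Corollary~7.4.9]{KMP}, and $\h^2(S_0)(1)\simeq\mathbf 1^{\oplus22}$.
\end{proof}

\end{document}
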